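\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Projections of random vectors: a Fourier proof]{Gaussian approximation
of projections of random vectors: a Fourier proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of E.~Meckes's bound on the expected bounded-Lipschitz
distance between a random $k$-dimensional projection of a distribution on
$\R^d$ and a Gaussian distribution. The only tools are the Poincar\'e
inequality on the sphere and Plancherel's theorem. They replace Stein's method,
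concentration on the Stiefel manifold, Dudley's entropy bound and the covering
number estimates. The constants are explicit, and the rate $C^kd^{-2/(9k+4)}$
improves to $Ck^{1/3}d^{-2/(3k+4)}$, which also removes a logarithmic term from
Meckes's later refinement.
\end{abstract}

\maketitle

\section{Introduction}

Under mild conditions, the low-dimensional projections of a high-dimensional
probability measure mostly look alike, and they look Gaussian if the measure
lives near a sphere. This goes back to Sudakov \cite{Sud}, Diaconis and
Freedman \cite{DF}, and von Weizs\"acker \cite{vonW}. Rates for projections of
rank one were obtained by Bobkov \cite{Bob} and by Bobkov, Chistyakov and
G\"otze \cite{BCG,BCGbook}. D\"umbgen and Zerial \cite{DZ} found necessary and
sufficient conditions for any fixed rank. Meckes \cite{M1} proved a
quantitative theorem in which the rank may grow with the dimension, and the aim
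here is to give a simple proof of that theorem.

The setting is as follows. Let $d\ge2$ and $1\le k\le d$. Let $X$ be a random
vector in $\R^d$ with $\E|X|^2=\sigma^2d$, where $0<\sigma<\infty$, and put
$$A:=\E\big||X|^2\sigma^{-2}-d\big|,\qquad
B:=\sup_{v\in\s^{d-1}}\E\inprod{X}{v}^2,\qquad B_1:=\max\{B,1\}.$$
Summing over an orthonormal basis shows that $\sigma^2\le B$. The Stiefel
manifold $\W_{d,k}$ consists of the $d\times k$ matrices with orthonormal
columns. For $\theta\in\W_{d,k}$, let $\mu_\theta$ be the law of the projection
$X_\theta:=\theta^TX$. Throughout, $\theta$ is Haar-distributed and independent
of $X$, and $\mu:=\E\mu_\theta$ is the average distribution. The law of
$\sigma Z$, for $Z$ standard Gaussian in $\R^k$, is written $\gamma$. The
Wasserstein distance is
$$d_W(\alpha,\beta):=\sup_f\left|\int f\,d\alpha-\int f\,d\beta\right|,$$
where $f$ runs over the $1$-Lipschitz functions. The bounded-Lipschitz distance
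$d_{BL}\le d_W$ is obtained by also requiring $|f|\le1$.

\begin{thm}[Meckes {\cite[Theorem 6]{M1}}]\label{main}
For an absolute constant $C$,
$$\E d_{BL}(\mu_\theta,\gamma)\le\frac{C^kB_1}{d^{\frac{2}{9k+4}}}
+\frac{\sigma\sqrt k(A+1)+\sigma k}{d-1}.$$
\end{thm}

In \cite{M1} the inequality is printed with $B$ in place of $B_1$. The proof
there absorbs $2B+8$ and $\sqrt B$ into a multiple of $B$, so it tacitly takes
$B$ bounded below. An example at the end of Section \ref{proj-sec} shows that
the printed form fails as $B\to0$. The hypothesis $\E X=0$ of \cite{M1} will
not be needed.

The original proof compares $\mu$ with $\gamma$ by Stein's method. It treats
$d_{BL}(\mu_\theta,\mu)$ as the supremum of a process, shows that the process is
sub-Gaussian by concentration on $\W_{d,k}$, and applies Dudley's entropy bound
with covering numbers for balls in $C^m$. A second proof by Meckes \cite{M2}
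keeps this plan but uses piecewise linear functions on a triangulated lattice.
It reaches the sharp range $k\le\delta\log d/\log\log d$, $\delta<2$. Reeves
\cite{Ree} avoids chaining for projections by Gaussian matrices, using the
variance of a smoothed density, inequalities for mutual information, and
Talagrand's transportation inequality. His bound is in a stronger metric, but
its dependence on $A$ is $\sigma\sqrt{kA/d}$ rather than $\sigma\sqrt kA/d$.

The proof below has three steps.

{\em 1. Couple the average distribution with the Gaussian.}
Both are projections of rotation-invariant measures, so it suffices to compare
two radii. This classical device costs an extra $\sigma\sqrt{2k/d}$, which the
first term in Theorem \ref{main} absorbs.

{\em 2. Bound the variance of the characteristic function at one frequency.}
Whatever $k$ is, $\widehat{\mu_\theta}(\xi)$ depends on $\theta$ only through
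the single vector $\theta\xi$, which is uniform on a sphere. It is therefore
enough to know the Poincar\'e inequality (see, e.g., \cite{BCGbook}): if $V$ is
uniform on $\s^{d-1}$ and $F:\s^{d-1}\to\R$ is $L$-Lipschitz, then
\begin{equation}\label{poincare}
\Var F(V)\le\frac{L^2}{d-1}.
\end{equation}

{\em 3. Integrate over frequencies.}
After truncation and smoothing, the Cauchy--Schwarz inequality handles all test
functions at once, before any expectation is taken. This is why no chaining is
required.

The ingredients of Steps 2 and 3 have been used before. For $k=1$, spherical
concentration of the characteristic function is the method of \cite{Bob}, and
the variance bound appears in \cite{BCG,BCGbook}. Klartag \cite{Kla} and Fresen
\cite{Fre} treat higher-rank marginals of log-concave measures through the
Fourier transform, controlling it uniformly on a random subspace. Step 3 is a
version on $\R^k$ of the smoothing inequality of Bobkov and Ledoux
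\cite[Proposition 2]{BL}, with which they removed chaining from the proof of
the Ajtai--Koml\'os--Tusn\'ady matching theorem; see also \cite{BG}. The
contribution of this paper is the observation that these two devices together
prove Theorem \ref{main} for every $k$.

\section{Random Projections}\label{proj-sec}

Each of the three steps gives one of the following statements. The Fourier
transform of a finite signed measure is
$\widehat\nu(\xi):=\int e^{i\inprod{\xi}{y}}\,d\nu(y)$, and the same convention
is used for functions.

\begin{thm}\label{average}
The average distribution satisfies $\int|y|^2\,d\mu(y)=k\sigma^2$ and
$$d_W(\mu,\gamma)\le\frac{\sigma\sqrt kA}{d}+\sigma\sqrt{\frac{2k}{d}}.$$
\end{thm}

\begin{thm}\label{variance}
For every $\xi\in\R^k$,
$$\E\big|\widehat{\mu_\theta}(\xi)-\widehat\mu(\xi)\big|^2
\le\frac{4B}{d}|\xi|^2.$$
\end{thm}

\begin{thm}\label{distance}
For all $1\le k\le d$ and all values of $B$,
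$$\E d_{BL}(\mu_\theta,\mu)\le
14\,k^{1/3}B^{\frac{k+2}{3k+4}}\,d^{-\frac{2}{3k+4}}.$$
\end{thm}

Since $\sigma^2\le B$, and both $\frac{k+2}{3k+4}$ and $\frac2{3k+4}$ are at
most $\frac12$, adding the bounds of Theorems \ref{average} and \ref{distance}
gives
\begin{equation}\label{total}
\E d_{BL}(\mu_\theta,\gamma)\le\eta:=
\frac{16\sqrt{kB_1}}{d^{\frac{2}{3k+4}}}+\frac{\sigma\sqrt kA}{d}.
\end{equation}
This implies Theorem \ref{main} with $C=16$. Up to an absolute constant, the
bound in Theorem \ref{distance} is also the leading term of
\cite[Theorem 3]{M2}, with the factor $k+\log d$ there replaced by $k$.

\begin{proof}[Proof of Theorem \ref{average}]
Let $G$ be a standard Gaussian vector in $\R^d$, independent of $X$, and let
$U$ consist of the first $k$ coordinates of $G/|G|$. Then $X$, $|G|$ and $U$
are independent, and $\E|U|^2=k/d$. By rotation invariance, $\theta^Tx$ is
distributed as $|x|U$ for each fixed $x\in\R^d$. Hence $|X|U$ has law $\mu$,
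which gives the second moment, while $\sigma|G|U$ has law $\gamma$. Using
$|r-\sqrt d|\le|r^2-d|/\sqrt d$ for $r\ge0$, and $\Var|G|^2=2d$,
\[
d_W(\mu,\gamma)\le\sigma\,\E|U|\;\E\big|\sigma^{-1}|X|-|G|\big|
\le\sigma\sqrt{\frac kd}\cdot\frac{A+\sqrt{2d}}{\sqrt d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{variance}]
Let $\xi\ne0$, and set $h(v):=\E e^{i|\xi|\inprod{X}{v}}$ for $v\in\s^{d-1}$.
Then $\widehat{\mu_\theta}(\xi)=h(V)$, where $V:=\theta\xi/|\xi|$ is uniform on
$\s^{d-1}$, and $\widehat\mu(\xi)=\E h(V)$. Moreover,
$$|h(v)-h(w)|\le|\xi|\,\E|\inprod{X}{v-w}|\le|\xi|\sqrt B\,|v-w|.$$
Apply \eqref{poincare} to the real and imaginary parts of $h$, and use
$\frac2{d-1}\le\frac4d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance}]
Fix $R,t>0$ and write $\nu:=\mu_\theta-\mu$. Let $\omega_k$ be the volume of
the unit ball of $\R^k$, and let $\kappa$ be the uniform probability density on
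$\{|y|\le t\}$.

Let $f$ be $1$-Lipschitz with $|f|\le1$. Put $f_0:=f-f(0)$ and
$$g:=\max\big\{-w,\min\{f_0,w\}\big\},\qquad\text{where }w(y):=(2R-|y|)_+.$$
The function $g$ is $1$-Lipschitz and vanishes for $|y|\ge2R$, so
$\|\nabla g\|_2^2\le\omega_k(2R)^k$ and $|g-g*\kappa|\le t$. For $|y|\le R$ one
has $|f_0(y)|\le R\le w(y)$, so $g=f_0$ there. Everywhere,
$|f_0-g|\le|f_0|\le2$. Since $\nu(\R^k)=0$, it follows that
$$\left|\int f\,d\nu\right|\le
2(\mu_\theta+\mu)\{|y|>R\}+2t+\left|\int g*\kappa\,d\nu\right|.$$
The product $\widehat g\,\widehat\kappa$ is integrable because $g,\kappa\in
L^2$. By Fourier inversion, the Cauchy--Schwarz inequality, and Plancherel's
identity $(2\pi)^{-k}\int|\xi|^2|\widehat g|^2=\|\nabla g\|_2^2$,
$$\left|\int g*\kappa\,d\nu\right|
=\frac1{(2\pi)^k}\left|\int\widehat g\,\widehat\kappa\,
\overline{\widehat\nu}\,d\xi\right|\le\sqrt{\omega_k(2R)^k}\;H(\theta),$$
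where
$$H(\theta)^2:=\frac1{(2\pi)^k}\int|\widehat\kappa(\xi)|^2\,
\frac{|\widehat\nu(\xi)|^2}{|\xi|^2}\,d\xi.$$
The resulting bound does not involve $f$, so it is a bound on
$d_{BL}(\mu_\theta,\mu)$.

Now take expectations. Chebyshev's inequality gives
$\E\mu_\theta\{|y|>R\}=\mu\{|y|>R\}\le k\sigma^2/R^2$. Theorem \ref{variance}
and Plancherel's identity give
$$\E H(\theta)^2\le\frac{4B}{d}\|\kappa\|_2^2=\frac{4B}{d\,\omega_kt^k}.$$
The factors $\omega_k$ cancel, leaving
$$\E d_{BL}(\mu_\theta,\mu)\le\frac{4k\sigma^2}{R^2}+2t
+\sqrt{\frac{4B}{d}}\left(\frac{2R}{t}\right)^{k/2}.$$
Choose $t$ and $R$ so that $t^{3k+4}=(4k\sigma^2)^k(4B/d)^2$ and
$R^2=k\sigma^2/t$. The three terms are then $4t$, $2t$ and $t$. Since
$\sigma^2\le B$,
\[
7t\le7k^{\frac{k}{3k+4}}(4B)^{\frac{k+2}{3k+4}}d^{-\frac2{3k+4}}
\le14\,k^{1/3}B^{\frac{k+2}{3k+4}}d^{-\frac2{3k+4}}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

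\medskip

To see that $B_1$ cannot be replaced by $B$ in that theorem, take $k=1$,
$d=10$, $\sigma\le1$, and $X=\pm\sigma\sqrt{10}\,e_1$ with equal probabilities.
Then $\E X=0$, $A=0$ and $B=10\sigma^2$. Each $\mu_\theta$ is supported on a set
$S$ of at most two points. The function
$f(y):=(\frac\sigma2-\operatorname{dist}(y,S))_+$ equals $\sigma/2$ on $S$ and
has Lebesgue integral at most $\sigma^2/2$. As the density of $\gamma$ is at
most $1/(2\sigma)$, this gives $d_{BL}(\mu_\theta,\gamma)\ge\sigma/4$ for every
$\theta$. The bound with $B$ would be at most $10C\sigma^2+2\sigma/9$, which is
less than $\sigma/4$ for small $\sigma$.

\section{Application: Projection Pursuit}

In projection pursuit one examines data $x_1,\ldots,x_n\in\R^d$ through their
low-dimensional projections. If $X$ is uniform on the data, then
$$\mu_\theta=\frac1n\sum_{i=1}^n\delta_{\theta^Tx_i},$$
and $\sigma$, $A$ and $B$ are the corresponding empirical quantities. Markov's
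inequality and the results above already control most projections.
Exponentially small exceptional sets come from the following companion to
Theorem \ref{main}, valid for any $X$. Its short proof is Meckes's, and is
recalled for completeness.

\begin{thm}[Meckes {\cite[Theorem 5]{M1}}]\label{conc}
Let $D(\theta):=d_{BL}(\mu_\theta,\gamma)$. If $\epsilon>2\pi\sqrt{B/d}$, then
$$\P\big[|D-\E D|>\epsilon\big]\le
\sqrt{\frac\pi2}\,e^{-\frac{d\epsilon^2}{32B}}.$$
\end{thm}

\begin{cor}\label{tail}
The inequality
$$\P\big[d_{BL}(\mu_\theta,\gamma)>\epsilon\big]\le
\sqrt{\frac\pi2}\,e^{-\frac{d\epsilon^2}{2^7B}}$$
holds in each of the following cases.
\begin{enumerate}
\item $\epsilon\ge2\eta$, with $\eta$ as in \eqref{total}.
\item $B\le K$, $A\le K\sqrt d$ and $k\le\delta\log d/\log\log d$ with
$0<\delta<2$, and $d$ is large enough in terms of $K$, $\delta$ and
$\epsilon>0$.
\end{enumerate}
\end{cor}

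The second case is the range found in \cite{M2}, where it is shown that the
data $\pm\sqrt d\,e_1,\ldots,\pm\sqrt d\,e_d$ rule out every $\delta>2$.

\begin{proof}[Proof of Theorem \ref{conc}]
If $k=d$, then $D$ is constant by orthogonal invariance. For $k<d$, the
concentration inequality of \cite[\S\S6.6--6.7]{MS}, in the form used in
\cite{M1}, states that a function $F$ on $\W_{d,k}$ which is $L$-Lipschitz for
the Hilbert--Schmidt norm and has median $m$ satisfies
$$\P\big[|F-m|>s\big]\le\sqrt{\frac\pi2}\,e^{-\frac{ds^2}{8L^2}}
\qquad(s>0).$$
This applies to $F=D$ with $L=\sqrt B$, since for fixed $\theta$ and $\theta'$,
$$|D(\theta)-D(\theta')|\le\E\big|(\theta-\theta')^TX\big|
\le\sqrt B\,\|\theta-\theta'\|_{HS}.$$
Integrating in $s$ gives $|\E D-m|\le\pi\sqrt{B/d}<\epsilon/2$. Now take
$s=\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tail}]
By Theorem \ref{conc}, it suffices that $\E D\le\epsilon/2$ and
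$2\pi\sqrt{B/d}<\epsilon/2$. In the first case this follows from \eqref{total}
and $\eta\ge16\sqrt{B/d}$. In the second case, $k^{1/3}d^{-2/(3k+4)}$ increases
with $k$, so it is at most
$(\log d)^{\frac13-\frac2{3\delta}+o(1)}$, which tends to zero. Hence
$\E D\to0$ by Theorems \ref{average} and \ref{distance}, and also $B/d\to0$.
\end{proof}

\section{Appendix: The average distribution to order $1/d$}

The remaining result of \cite{M1}, its Theorem 4, is the estimate
\begin{equation}\label{fine}
d_W(\mu,\gamma)\le\frac{\sigma\sqrt k(A+1)+\sigma k}{d-1}.
\end{equation}
It was not used above, but it too has a short proof. The argument is the
standard Stein kernel interpolation (cf.\ \cite{LNP}), with integration by
parts on the sphere in place of the exchangeable pair of \cite{M1}.

Let $Y$ be uniform on $\sqrt d\,\s^{d-1}$, and let $T$ consist of its first $k$
coordinates. The coupling in the proof of Theorem \ref{average}, with $\sqrt d$
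in place of $|G|$, shows that $\mu$ is within $\sigma\sqrt kA/d$ of the law of
$\sigma T$ in $d_W$. By scaling, it remains to prove that
$|\E f(T)-\E f(Z)|\le(\sqrt k+k)/(d-1)$ for $1$-Lipschitz $f$. After
mollification, $f$ may be assumed smooth with bounded second derivatives.

For smooth $\phi$, invariance under rotations of the $(i,j)$-plane gives
$$\E\big[Y_i\,\partial_j\phi(Y)-Y_j\,\partial_i\phi(Y)\big]=0.$$
Fix $i\le k$, take $\phi(y)=y_jh(y_1,\ldots,y_k)$ with $h$ smooth, and sum over
all $j\ne i$. Since $|Y|^2=d$, the result is
$$\E\big[T\,h(T)\big]=\E\big[(I_k+M)\nabla h(T)\big],\qquad
M:=\frac{I_k-TT^T}{d-1}.$$
Take $Z$ independent of $T$, and put $W_s:=T\sin s+Z\cos s$. The last identity
and two Gaussian integrations by parts give
\begin{align*}
\frac{d}{ds}\E f(W_s)&=\E\inprod{T\cos s-Z\sin s}{\nabla f(W_s)}\\
&=\sin s\,\cos s\;\E\tr\big(M\nabla^2f(W_s)\big)
=\sin s\;\E\inprod{MZ}{\nabla f(W_s)}.
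\end{align*}
Integrating over $0\le s\le\pi/2$,
$$|\E f(T)-\E f(Z)|\le\E|MZ|\le\E\|M\|_{HS}
\le\frac{\sqrt k+\E|T|^2}{d-1}=\frac{\sqrt k+k}{d-1},$$
which proves \eqref{fine}.

\end{document}
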